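\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{IntroTransport}{Theorem \ref{Transport}}
\newtheorem*{IntroMetric}{Corollary \ref{Metric}}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the Collier--Li asymptotics in the Hitchin component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collier and Li determined the asymptotics of the parallel transport operator
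along the rays $tq_n$ and $tq_{n-1}$ in the $SL(n,\R)$-Hitchin component. Their
proof needs a separate exponential decay rate for each entry of an error matrix,
and finds these rates by a nested induction on the modes of a Toda lattice. We
replace the induction by a single linear estimate. The estimate can be iterated
because conjugation by the model parallel transport is a symmetry of the
nonlinear equation. The proof treats both rays at once, keeps the original
hypothesis on the path, and gives an exponentially small error.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed Riemann surface of genus at least two, with canonical
bundle $K$ and a chosen square root $K^{1/2}$. Hitchin \cite{Hit92} parameterized
a component of the $PSL(n,\R)$ representation variety of $\pi_1(\Sigma)$ by
holomorphic differentials $(q_2,\dots,q_n)$. The differentials define a stable
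Higgs field $\phi$ on
\[E=K^{\frac{n-1}{2}}\oplus K^{\frac{n-3}{2}}\oplus\dots\oplus K^{-\frac{n-1}{2}}.\]
To recover the representation, one finds a Hermitian metric $h$ whose Chern
connection $\nabla_h$ satisfies
\begin{equation}\label{Hitchin}
F_{\nabla_h}+[\phi,\phi^{*_h}]=0,
\end{equation}
and takes the holonomy of the flat connection $\nabla_h+\phi+\phi^{*_h}$. The
Hitchin WKB problem of Katzarkov, Noll, Pandit and Simpson \cite{KNPS} asks how
this connection behaves as the Higgs field is scaled to infinity.

We consider the two families studied by Collier and Li \cite{CL}. Fix
$b\in\{n,n-1\}$ with $b\ge2$, and a nonzero $q\in H^0(\Sigma,K^b)$. For $t>0$, the
Higgs field $\phi_t$ has the entry $1$ in each position $(j+1,j)$. Its remaining
nonzero entries are
\begin{itemize}
\item $tq$ in position $(1,n)$, if $b=n$ (the $n$-cyclic case);
\item $tq$ in positions $(1,n-1)$ and $(2,n)$, if $b=n-1$ (the $(n-1)$-cyclic case).
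\end{itemize}
Let $h_t$ and $\nabla_t$ be the corresponding metric and flat connection.

Such rays were first studied by Wolf \cite{Wolf} for $n=2$ and by Loftin
\cite{Loftin} for $n=3$. Collier and Li treated every $n$, away from the zeros of
$q$. Mochizuki \cite{Moc} then solved the WKB problem along non-critical paths for
all generically regular semisimple Higgs bundles, and Sagman and Smillie \cite{SS}
removed the hypothesis on the Higgs field. These general results describe the
singular values of parallel transport. They rest on exponential estimates with an
unspecified rate, which give the finer matrix formula of \cite{CL} only for
sufficiently short paths. Paths through the zeros of $q$ are treated in \cite{LTW}
for $n=b=3$ and in \cite{Ma} for $n=b=4$. We know of no proof of the matrix formula
for all $n$, under its original hypothesis, other than that of Collier and Li.

To state the formula, put $\zeta=e^{2\pi i/b}$ and
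\begin{align*}
\tau&=t^{\frac1n}, &(\lambda_1,\dots,\lambda_n)&=(1,\zeta,\dots,\zeta^{n-1})
  &&\text{if } b=n,\\
\tau&=(2t)^{\frac1{n-1}}, &(\lambda_1,\dots,\lambda_n)&=(0,1,\zeta,\dots,\zeta^{n-2})
  &&\text{if } b=n-1.
\end{align*}
Let $a_j=\tau^{n+1-2j}$, except that $a_1=t$ and $a_n=t^{-1}$ when $b=n-1$. Call a
local coordinate $z$ \emph{natural} if $q=dz^b$. It determines the rescaled frame
\begin{equation}\label{Frame}
\sigma_j=a_j^{1/2}\,dz^{\frac{n+1-2j}{2}},\qquad 1\le j\le n.
\end{equation}
Let $d(p)$ be the distance from $p$ to the zeros of $q$ in the flat metric
$|q|^{2/b}$. In the universal cover $\widetilde\Sigma$, let $\gamma$ be a geodesic
from $P$ to $P'$ given in a natural coordinate by $\gamma(s)=se^{i\theta}$,
$0\le s\le L$. As in \cite[\S4, \S8]{CL}, the transport matrix $T=T_{P,P'}(t)$ acts on
frames: the $\nabla_t$-parallel translate of $\sigma_j(P)$ is
$\sum_kT_{jk}\sigma_k(P')$. Finally, set $\mu_j=2\re(e^{i\theta}\lambda_j)$. For
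$b=n$ this reads $\mu_j=2\cos\big(\theta+\frac{2\pi(j-1)}{n}\big)$.

\begin{IntroTransport}[Parallel Transport Asymptotics]
There is a unitary matrix $S$, depending only on $n$ and $b$, with the following
property. If $s<d(\gamma(s))$ for all $s\in[0,L]$, then for some $c>0$, as
$t\to\infty$,
\[T_{P,P'}(t)=\big(Id+O(e^{-c\tau})\big)\,
S\diag\big(e^{-L\tau\mu_1},\dots,e^{-L\tau\mu_n}\big)S^{-1}.\]
\end{IntroTransport}

\begin{Remark}
This is \cite[Theorems 4.4 and 4.8]{CL}, with the error $O(t^{-1/(2b)})$ improved
to $O(e^{-c\tau})$. All theorem numbers refer to the arXiv version. For $b=n-1$ the
statement there is printed with $t^{1/(n-1)}$ in the exponents. The correct scale
is $(2t)^{1/(n-1)}$, as in the differential equation derived in \cite[\S4]{CL}.
\end{Remark}

The proof also gives the metric asymptotics of \cite[Theorem 3.1]{CL}, where the
error is $O(t^{-2/b})$.

\begin{IntroMetric}[Metric Asymptotics]
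On compact sets containing no zero of $q$, the metric $h_t=h_1\oplus\dots\oplus h_n$
satisfies
\[h_j=a_j^{-1}|q|^{-\frac{n+1-2j}{b}}\big(1+O(e^{-c\tau})\big),\]
and each of the two terms in \eqref{Hitchin} is $O(e^{-c\tau})$.
\end{IntroMetric}

Here is the idea of the proof. Let $\Lambda=\diag(\lambda_j)$ and
$M=\diag(\mu_j)$. In an eigenframe of $\phi_t$ the metric is $e^X$, where $X$ has
zero diagonal. In the coordinate $w=\tau z$ it solves
\[\Delta X=4[\Lambda,e^{-X}\bar\Lambda e^{X}].\]
Comparing $\nabla_t$ with the model connection given by $X=0$ reduces the theorem
to showing that $e^{\tau sM}Xe^{-\tau sM}$ is small near $\gamma(s)$. The
conjugation may enlarge the entry $X_{jk}$ by $e^{2|\lambda_j-\lambda_k|\tau s}$, so
each entry must decay at its own rate, although the equation couples them all.
Sections 5 and 6 of \cite{CL} deal with this through a recursive formula for the
Fourier modes, an induction over the modes with a further bootstrap inside each
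step, and a perturbed Toda system for $b=n-1$.

We use instead that $M$ commutes with $\Lambda$ and $\bar\Lambda$, so that
\emph{$e^{\xi M}Xe^{-\xi M}$ solves the same equation as $X$} for every constant
$\xi$. The linearized equation shows that a small solution can be conjugated by a
fixed amount, and become smaller, if the radius of its disk is reduced by slightly
more than that amount (Lemma \ref{Step}). The result is again a small solution, so
the step can be repeated. The estimate uses nothing about the nonlinear terms
except that they are quadratically small. The iteration starts from a local bound
(Proposition \ref{Apriori}), which replaces the global estimates of
\cite[\S3]{CL}.

Several ingredients are borrowed. The splitting of the metric is due to Baraglia
\cite{Bar} for $b=n$ and to Collier and Li for $b=n-1$. The comparison with the model
connection and the Bessel function barrier are as in \cite{CL}; see also \cite{DW}.
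Proposition \ref{Apriori} uses the barrier method of Ahlfors, Keller and Osserman
\cite{Ahl,Kel,Oss}, which appears for harmonic bundles in \cite{Sim90,Moc}. Related
differential inequalities for cyclic Higgs bundles are in \cite{LM,Miy}. Proving decay
by exponential conjugation is familiar for linear operators from Combes and Thomas
\cite{CT}. The contribution of this paper is the iteration by means of the symmetry.

Apart from Theorem \ref{HS}, which defines $h_t$, the proof uses only the maximum
principle, Gr\"onwall's inequality and the interior gradient estimate for the
Laplacian.

\section{Background and metric splitting}

A solution of \eqref{Hitchin} is called a harmonic metric. Each $(E,\phi_t)$ is
stable \cite{Hit92}, so the following theorem applies to it.

\begin{Theorem}[Hitchin \cite{Hit87}, Simpson \cite{Sim88}]\label{HS}
A stable $SL(n,\C)$-Higgs bundle on $\Sigma$ has exactly one harmonic metric of
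determinant one.
\end{Theorem}

Let $Q$ be the matrix with ones on the antidiagonal and zeros elsewhere. It defines
an isomorphism $E\to E^*$, and $Q\phi_t=\phi_t^TQ$. For completeness we include the
argument of \cite[\S2]{CL} for the next lemma.

\begin{Lemma}[Metric Splitting]\label{Split}
The metric $h_t$ is a direct sum $h_1\oplus\dots\oplus h_n$ of metrics on the
summands of $E$, and $h_{n+1-j}=h_j^{-1}$.
\end{Lemma}

\begin{proof}
Equation \eqref{Hitchin} is unchanged when $\phi$ is multiplied by a unit complex
number. The automorphism $g=\diag(\zeta,\zeta^2,\dots,\zeta^n)$ satisfies
$g\phi_tg^{-1}=\zeta\phi_t$ and $|\det g|=1$, so it preserves $h_t$ by uniqueness.
Hence the local matrix $H$ of $h_t$ has $H_{jk}=0$ unless $j\equiv k\pmod b$. The
dual metric is harmonic for $(E^*,\phi_t^T)$, so uniqueness also makes $Q$ an
isometry, that is, $H^TQH=Q$.

If $b=n$, then $H$ is already diagonal. If $b=n-1$, its only possible off-diagonal
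entries are $H_{n1}$ and $H_{1n}=\overline{H_{n1}}$. These vanish because
$2H_{11}H_{n1}=(H^TQH)_{11}=0$. For diagonal $H$, the relation $H^TQH=Q$ says that
$h_jh_{n+1-j}=1$.
\end{proof}

\section{Equations, flat connections and a bound on the metric}

We write $|Z|$ for the largest modulus of an entry of a matrix $Z$. The letters $C$
and $c$ denote positive constants independent of $t$, which may change from line to
line.

\subsection{Equations}
Let $z$ be a natural coordinate centered at a point $p$ with $d(p)>0$. The
exponential map of the flat metric extends the inverse of $z$ to a holomorphic local
isometry on the disk $|z|<d(p)$, and we pull everything back to this disk. Put
$w=\tau z$ and $\Delta=4\partial_w\partial_{\bar w}$.

Passing to the frame \eqref{Frame} multiplies the $(j,k)$-entry of $\phi_t$ by
$(a_k/a_j)^{1/2}$. This gives $\phi_t=A\,dw$, where $A$ is a constant real matrix,
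independent of $t$, with nonzero entries in the same positions as $\phi_t$. Let
$e_1,\dots,e_n$ be the standard basis of $\C^n$.
\begin{enumerate}
\item If $b=n$, the nonzero entries equal $1$, and $A$ permutes $e_1,\dots,e_n$
cyclically.
\item If $b=n-1$, the four nonzero entries lying in the first or last row or column
equal $1/\sqrt2$, and the others equal $1$. Thus $A$ kills $e_1-e_n$ and permutes
$(e_1+e_n)/\sqrt2,\,e_2,\dots,e_{n-1}$ cyclically.
\end{enumerate}
In both cases $A$ is normal, it has the distinct eigenvalues
$\lambda_1,\dots,\lambda_n$, and $QAQ=A^T$. Moreover, any index can be reached from
any other by steps $j\to k$ with $A_{jk}\ne0$. From now on the two cases need not be
distinguished.

By Lemma \ref{Split}, the metric in this frame is $e^U$, where
$U=\diag(u_1,\dots,u_n)$ is real and $QUQ=-U$. In particular $\tr U=0$. The Chern
connection is $d+U_w\,dw$, and $\phi_t^{*}=e^{-U}A^*e^U d\bar w$. Equation
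\eqref{Hitchin} becomes
\begin{equation}\label{Ueq}
\Delta U=4[A,e^{-U}A^*e^U].
\end{equation}

\subsection{Flat connections}
Fix a unitary matrix $V$ with $V^{-1}AV=\Lambda=\diag(\lambda_j)$, and set
\[X=V^{-1}UV,\qquad B(X)=e^{-X}\bar\Lambda e^X-\bar\Lambda.\]
In the eigenframe $(\sigma_1,\dots,\sigma_n)V$, the flat connection acts on column
vectors by
\begin{equation}\label{Connection}
\nabla_t=d+(\Lambda+X_w)\,dw+\big(\bar\Lambda+B(X)\big)\,d\bar w.
\end{equation}
The matrix $X$ satisfies
\begin{equation}\label{Xeq}
\Delta X=4[\Lambda,B(X)],\qquad X_{11}=\dots=X_{nn}=0.
\end{equation}
The first equation is \eqref{Ueq}. For the second, the spectral projection $\pi_j$ of
$A$ for $\lambda_j$ is a polynomial in $A$, so $Q\pi_jQ=\pi_j^T$. Since $QUQ=-U^T$,
\[X_{jj}=\tr(\pi_jU)=\tr(Q\pi_jQ\cdot QUQ)=-\tr(\pi_j^TU^T)=-X_{jj}.\]

\subsection{A bound on the metric}

\begin{Proposition}\label{Apriori}
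There is a constant $C$, depending only on $n$, such that
$|X(p)|\le C/(\tau d(p))$ whenever $d(p)>0$.
\end{Proposition}

\begin{proof}
Let $v=\sum_ju_j^2$, so that $|X|^2\le v$, and let $x_{jk}=u_j-u_k$. By \eqref{Ueq}
and $[A,A^*]=0$,
\[\Delta v\ \ge\ 2\tr(U\Delta U)=8\tr\big([U,A](e^{-U}A^*e^U-A^*)\big)
=8\sum_{j,k}A_{jk}^2\,x_{jk}(e^{x_{jk}}-1).\]
Every term of the last sum is nonnegative. Let $x$ be the largest $x_{jk}$ with
$A_{jk}\ne0$. Follow steps $j\to k$ with $A_{jk}\neq0$ from an index where $u_j$ is
largest to another where it is smallest. This gives
$0\le\max_j u_j-\min_j u_j\le nx$. As $\tr U=0$, we get $v\le n^3x^2$, and therefore
\[\Delta v\ \ge\ 4x(e^x-1)\ \ge\ \tfrac23x^4\ \ge\ \alpha v^2,
\qquad \alpha=\tfrac23n^{-6}.\]
For $r<\tau d(p)$, consider on $|w|<r$ the function
\[y=\frac{24r^2}{\alpha(r^2-|w|^2)^2},\qquad\text{for which}\qquad
\Delta y=\frac{24r^2(8r^2+16|w|^2)}{\alpha(r^2-|w|^2)^4}\le\alpha y^2.\]
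Since $y$ blows up on the boundary, $v-y$ has an interior maximum. At that point
$0\ge\Delta(v-y)\ge\alpha(v^2-y^2)$, so the maximum is not positive. Hence
$v(0)\le 24/(\alpha r^2)$. Now let $r\to\tau d(p)$.
\end{proof}

\section{Asymptotics of parallel transport}

For a direction $\theta$, let
$M=e^{i\theta}\Lambda+e^{-i\theta}\bar\Lambda=\diag(\mu_1,\dots,\mu_n)$. For a matrix
or matrix-valued function $Z$ and a constant $\xi\in\R$, write
\[Z^{[\xi]}=e^{\xi M}Ze^{-\xi M},\qquad\text{so that}\qquad
Z^{[\xi]}_{jk}=e^{\xi(\mu_j-\mu_k)}Z_{jk}.\]
Let $d_{\max}$ be the maximum of $d$ on $\Sigma$. The following estimate is proved in
Section \ref{ErrorSection}.

\begin{Theorem}[Error Estimate]\label{Error}
For every $\delta>0$ there are $C,c,\tau_0>0$, depending only on $n$, $\delta$ and
$d_{\max}$, with the following property. If $\tau\ge\tau_0$ and
$0\le s\le d(p)-\delta$, then for every $\theta$,
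\[\big|Z^{[\tau s]}(p)\big|\le Ce^{-c\tau}\qquad\text{for } Z=X,\ X_w,\ B(X).\]
\end{Theorem}

We first deduce the main theorem from it.

\begin{Theorem}[Parallel Transport Asymptotics]\label{Transport}
Let $S=\overline V$. If $s<d(\gamma(s))$ for all $s\in[0,L]$, then for some $c>0$, as
$t\to\infty$,
\[T_{P,P'}(t)=\big(Id+O(e^{-c\tau})\big)\,
S\diag\big(e^{-L\tau\mu_1},\dots,e^{-L\tau\mu_n}\big)S^{-1}.\]
\end{Theorem}

\begin{proof}
Along $\gamma$ we have $w=\tau se^{i\theta}$. By \eqref{Connection}, parallel
transport of column vectors in the eigenframe is given by the solution of
\[\Phi(0)=Id,\qquad \frac{d\Phi}{ds}=-\tau(M+R)\Phi,\qquad
R=e^{i\theta}X_w+e^{-i\theta}B(X).\]
Thus $Y(s)=e^{\tau sM}\Phi(s)$ solves
\[Y(0)=Id,\qquad \frac{dY}{ds}=-\tau R^{[\tau s]}(\gamma(s))\,Y.\]
By compactness, there is $\delta>0$ with $s\le d(\gamma(s))-\delta$ on $[0,L]$.
Theorem \ref{Error} bounds the coefficient of the last equation by
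$C\tau e^{-c\tau}$. After decreasing $c$, Gr\"onwall's inequality gives
$Y(L)=Id+O(e^{-c\tau})$.

The matrix $T_{P,P'}(t)$, which acts on the frame \eqref{Frame}, is the transpose of
$V\Phi(L)V^{-1}$. Since $V^T=S^{-1}$ and $\Phi(L)=e^{-L\tau M}Y(L)$,
\[T_{P,P'}(t)=\big(SY(L)^TS^{-1}\big)\,Se^{-L\tau M}S^{-1}.\qedhere\]
\end{proof}

\section{The error estimate}\label{ErrorSection}

In this section a \emph{solution} is any smooth complex matrix-valued function
satisfying \eqref{Xeq} on a closed disk $|w|\le r$. It need not be Hermitian, so it
need not come from a metric. We write $|X|_r=\max_{|w|\le r}|X(w)|$.

The matrix $e^{\xi M}$ is constant and diagonal. Conjugation by it therefore commutes
with differentiation, fixes $\Lambda$ and $\bar\Lambda$, and does not change diagonal
entries. Hence $B(X)^{[\xi]}=B(X^{[\xi]})$, and
\begin{equation}\label{Symmetry}
\text{if $X$ is a solution, then so is $X^{[\xi]}$.}
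\end{equation}

\begin{Lemma}\label{Step}
Let $0<\kappa<1$. There are $\rho>0$ and $\eps_0\in(0,1]$, depending only on $\kappa$
and $n$, such that every solution on a disk of radius $r>\rho$ with $|X|_r\le\eps_0$
satisfies
\[\big|X^{[\xi]}\big|_{r-\rho}\le\tfrac12|X|_r
\qquad\text{for all $\theta$ and all }0\le\xi\le\kappa\rho.\]
\end{Lemma}

\begin{proof}
Let $\eps=|X|_r\le1$. The diagonal entries vanish, so fix $j\ne k$ and put
$m=2|\lambda_j-\lambda_k|$. Then $0<m\le4$ and $|\mu_j-\mu_k|\le m$. Since
$B(X)=[\bar\Lambda,X]+O(\eps^2)$, equation \eqref{Xeq} gives
\[\big|(\Delta-m^2)X_{jk}\big|\le C_1m^2\eps^2,\]
where $C_1$ depends only on $n$.

Let $I_0(x)=\frac1{2\pi}\int_0^{2\pi}e^{x\cos\psi}\,d\psi$. The function $I_0(m|w|)$
is the average of the functions $e^{m\re(e^{i\psi}w)}$, so it is annihilated by
$\Delta-m^2$. Given $|w_0|\le r-\rho$, define on the disk $|w-w_0|\le\rho$
\[y(w)=\eps\,\frac{I_0(m|w-w_0|)}{I_0(m\rho)}+C_1\eps^2.\]
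For any unit complex number $\omega$, the function $f=\re(\omega X_{jk})-y$ satisfies
$(\Delta-m^2)f\ge0$ on this disk and $f\le0$ on its boundary. By the maximum
principle, $f(w_0)\le0$. As $\omega$ is arbitrary, $|X_{jk}(w_0)|\le y(w_0)$, and so
\[\big|X^{[\xi]}_{jk}(w_0)\big|\le e^{\kappa m\rho}\,y(w_0)
\le\left(\frac{e^{\kappa m\rho}}{I_0(m\rho)}+C_1e^{4\rho}\eps\right)\eps.\]
Because $\cos\psi>\kappa$ on an interval, $e^{-\kappa x}I_0(x)\to\infty$ as
$x\to\infty$. Choose $\rho$ so that the first term in parentheses is at most
$\frac14$ for each of the finitely many values of $m$. Then choose $\eps_0\le 1$ with
$C_1e^{4\rho}\eps_0\le\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Error}]
Take $\rho$ and $\eps_0$ from Lemma \ref{Step}, with
$\kappa=d_{\max}/(d_{\max}+\delta/4)$. Center the coordinate at $p$ and put
\[r=\tau\Big(s+\frac\delta2\Big),\qquad
N=\Big\lceil\frac\tau\rho\Big(s+\frac\delta4\Big)\Big\rceil,\qquad
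\xi=\frac{\tau s}{N}.\]
Then $\xi\le\rho s/(s+\delta/4)\le\kappa\rho$. On the disk $|w|\le r$ we have
$d\ge\delta/2$, so $|X|_r\le C/(\tau\delta)$ by Proposition \ref{Apriori}. Also
$r-N\rho\ge\tau\delta/4-\rho$. We may therefore choose $\tau_0$ so that
$|X|_r\le\eps_0$ and $r-N\rho\ge1$ for $\tau\ge\tau_0$.

By \eqref{Symmetry}, Lemma \ref{Step} applies in turn to
$X,X^{[\xi]},\dots,X^{[(N-1)\xi]}$, on the disks of radii
$r,r-\rho,\dots,r-(N-1)\rho$. Each application supplies the smallness needed for the
next. The solution $W=X^{[N\xi]}=X^{[\tau s]}$ thus satisfies
\[|W|_1\le2^{-N}\le2^{-\tau\delta/(4\rho)}.\]
Since $|W|_1\le1$, both $|B(W)|_1$ and, by \eqref{Xeq}, $|\Delta W|_1$ are at most
$C|W|_1$. The interior gradient estimate on the unit disk
\cite[Theorem 3.9]{GT} states that
\[|W_w(0)|\le C\big(|W|_1+|\Delta W|_1\big).\]
So $W$, $W_w=(X_w)^{[\tau s]}$ and $B(W)=B(X)^{[\tau s]}$ are all bounded at $p$ by
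$C\,2^{-\tau\delta/(4\rho)}$.
\end{proof}

This completes the proof of Theorem \ref{Transport}. The case $s=0$ of the estimate
describes the metric.

\begin{Corollary}[Metric Asymptotics]\label{Metric}
On compact sets containing no zero of $q$,
\[h_j=a_j^{-1}|q|^{-\frac{n+1-2j}{b}}\big(1+O(e^{-c\tau})\big),\]
and each of the two terms in \eqref{Hitchin} is $O(e^{-c\tau})$.
\end{Corollary}

\begin{proof}
By definition, $h_j=a_j^{-1}|q|^{-(n+1-2j)/b}e^{u_j}$ and $U=VXV^{-1}$. In the
eigenframe, the two terms of \eqref{Hitchin} are
$\mp\tau^2[\Lambda,B(X)]\,dz\wedge d\bar z$. Apply Theorem \ref{Error} with $s=0$.
\end{proof}

\begin{Remark}
The individual decay rates of \cite[Theorems 4.3 and 4.7]{CL} also follow. The
matrices $Z=X,X_w,B(X)$ do not depend on $\theta$. Given $j$ and $k$, we may therefore
apply Theorem \ref{Error} in a direction for which
$\mu_j-\mu_k=2|\lambda_j-\lambda_k|$. For every $0\le s<d(p)$ this gives
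\[Z_{jk}(p)=O\big(e^{-c\tau}e^{-2|\lambda_j-\lambda_k|\tau s}\big).\]
\end{Remark}

\section{Harmonic maps into the symmetric space}

At each point of $\widetilde\Sigma$, the metric $h_t$ gives an inner product on the
space of $\nabla_t$-parallel sections. This defines the equivariant harmonic map
$f_t:\widetilde\Sigma\to SL(n,\C)/SU(n)$. We normalize the vector distance as in
\cite{Moc}: $\vec d(f_t(P),f_t(P'))$ lists, in decreasing order, the logarithms of the
singular values of parallel transport from $(E_P,h_t)$ to $(E_{P'},h_t)$.

The next statement recovers \cite[Theorems 7.1 and 8.2]{CL}, and does not assume
$s<d(\gamma(s))$. When the $\mu_j$ are distinct, it is a case of
\cite[Theorem 1.5]{Moc}. The passage to exterior powers is the usual one in the WKB
problem \cite{KNPS}.

\begin{Theorem}
Let $\gamma$ be any geodesic segment from $P$ to $P'$, of length $L$ and direction
$\theta$, that avoids the zeros of $q$. Then, up to the order of the entries,
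\[\vec d\big(f_t(P),f_t(P')\big)=-L\tau\,(\mu_1,\dots,\mu_n)+O(e^{-c\tau}).\]
\end{Theorem}

\begin{proof}
Cut $\gamma$ into $N$ equal pieces of length less than $\min_\gamma d$, with $N$
independent of $t$. Let $G=Se^{-L\tau M/N}S^{-1}$. In the unitary frame
$e^{-u_j/2}\sigma_j$, the transport matrix is
$\widehat T=e^{-U(P)/2}\,T_{P,P'}(t)\,e^{U(P')/2}$. Theorem \ref{Transport}, applied to
each piece, and Corollary \ref{Metric} give
\[\widehat T=J_0GJ_1G\cdots GJ_N,\qquad J_i=Id+O(e^{-c\tau}).\]
For $1\le k\le n$ the matrix $\wedge^kG$ is Hermitian, so
$\|\wedge^kG\|^N=\|\wedge^k(G^N)\|$ in the operator norm. Taking $\wedge^k$ of the
product and expanding, we find
\[\big\|\wedge^k\widehat T-\wedge^k(G^N)\big\|\le Ce^{-c\tau}\big\|\wedge^k(G^N)\big\|.\]
Hence $\log\|\wedge^k\widehat T\|=\log\|\wedge^k(G^N)\|+O(e^{-c\tau})$. The left side
is the sum of the first $k$ entries of the vector distance. The first term on the right
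is the sum of the $k$ largest of the numbers $-L\tau\mu_j$. Subtracting these relations
for consecutive $k$ proves the theorem.
\end{proof}

\end{document}
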